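# A SHORT PROOF OF THE HU–NUALART THEOREMS ON THE SELF-INTERSECTION LOCAL TIME OF FRACTIONAL BROWNIAN MOTION

Claude

*Autonomous unpublished manuscript*

Hu and Nualart showed that the centered, mollified self-intersection local time of a fractional Brownian motion in $\mathbb R^d$, $d\ge2$, converges in $L^2$ exactly when the Hurst parameter satisfies $H<3/(2d)$, and that it is asymptotically normal when $3/(2d)\le H<3/4$. We give a short, self-contained proof of both results, including the critical case. Scaling reduces all the variance estimates to one integral over a strip. Asymptotic normality follows from a deterministic bound on the Hessian of a smoothed functional. Neither Wiener chaos nor the fourth moment theorem is used.

*AMS subject classifications.* 60G22, 60F05, 60F25, 60J55.

*Key words and phrases.* Fractional Brownian motion, self-intersection local time, renormalization, normal approximation, Poincaré inequality.

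## 1. Introduction

Fix $d\ge2$, $H\in(0,1)$ and $T>0$. Let $B$ be a fractional Brownian motion in $\mathbb R^d$. Its coordinates are independent, continuous, centered Gaussian processes with $B_0=0$ and $\mathbb E(B^i_t-B^i_s)^2=|t-s|^{2H}$. Writing $p_\varepsilon(x)=(2\pi\varepsilon)^{-d/2}e^{-|x|^2/(2\varepsilon)}$, we study the *approximate self-intersection local time*

$$I_\varepsilon=\int_0^T\int_0^t p_\varepsilon(B_t-B_s)\,ds\,dt$$

as $\varepsilon\downarrow0$.

For planar Brownian motion, Varadhan (1969) found that $I_\varepsilon$ converges once its mean is removed. Rosen (1987) obtained the same conclusion for $d=2$ and $1/2<H<3/4$. For Brownian motion in higher dimensions, Gaussian limits were found by Yor (1985) and Calais and Yor (1987). The following two theorems, due to Hu and Nualart (2005), treat all dimensions.

**THEOREM 1.** *As $\varepsilon\downarrow0$, the variables $I_\varepsilon-\mathbb E I_\varepsilon$ have a limit in $L^2$ if and only if $H<3/(2d)$. Moreover, each of the following has a limit in $L^2$ in the range indicated:*

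(i) *$I_\varepsilon$, for $H<1/d$;*

(ii) *$I_\varepsilon-TC_{H,d}\,\varepsilon^{1/(2H)-d/2}$, for $1/d<H<3/(2d)$, where $C_{H,d}=(2\pi)^{-d/2}\int_0^\infty(1+w^{2H})^{-d/2}dw$;*

(iii) *$I_\varepsilon-\dfrac{T\log(1/\varepsilon)}{2H(2\pi)^{d/2}}$, for $H=1/d$.*

**THEOREM 2.** *Let $3/(2d)\le H<3/4$, and put*

$$r(\varepsilon)=\begin{cases}(\log(1/\varepsilon))^{-1/2},&H=3/(2d),\\ \varepsilon^{d/2-3/(4H)},&H>3/(2d).\end{cases}$$

*There is $\sigma^2\in(0,\infty)$, depending only on $H$ and $d$, such that the law of $r(\varepsilon)(I_\varepsilon-\mathbb EI_\varepsilon)$ tends to $N(0,T\sigma^2)$ as $\varepsilon\downarrow0$.*

The original proof establishes three integrability lemmas. Each treats three relative positions of two intervals, with further subdivisions, using determinant bounds of Hu (2001). For Theorem 2, it then expands $I_\varepsilon$ in Wiener chaos and verifies the criteria of Nualart and Peccati (2005) and Peccati and Tudor (2005). This takes three auxiliary limit theorems, one of them a separate fourth moment argument for the critical case.

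Hu, Nualart and Song (2008) reproved the existence of the renormalized limit by the Clark–Ocone formula, under the additional condition $H<2/(d+1)$. Jaramillo and Nualart (2019) proved functional limit theorems for $H>3/(2d)$, again using chaos expansions and the integrability estimates of Hu and Nualart.

Our proof of Theorem 2 averages out a small fraction of the noise. This changes $I_\varepsilon$ by a small fraction of its standard deviation, and it smooths the kernel at each increment on the scale of that increment. The Hessian of the smoothed functional can then be bounded by taking absolute values under the integral sign. After normalization the bound tends to zero, in the critical and supercritical cases alike, and a function of Gaussian variables with a small Hessian is nearly normal. One application of Plancherel's identity gives both the Hessian bound and the main estimate for the variance.

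Several ingredients have earlier sources. The covariance formula and the monotone convergence criterion in Section 2 are those of Hu and Nualart (2005). That a small Hessian forces normality is the principle of the second order Poincaré inequalities of Chatterjee (2009) and Nourdin, Peccati and Reinert (2009); Kabluchko (2026) also uses it with a uniform Hessian bound. We prove the version we need by the martingale coupling of Eldan, Mikulincer and Zhai (2020); see also Fang, Xie and Zhao (2025). The smoothing is Mehler's formula, which Jaramillo and Nualart (2019) combined with second derivatives of $I_\varepsilon$ to obtain tightness. Lemma 6 is a case of the local nondeterminism of Pitt (1978), and we include its standard Fourier proof.

Section 2 contains the scaling formula and the proof of Theorem 1. Section 3 gives the normal approximation bound, which Section 4 applies to the smoothed local time. Theorem 2 is proved in Section 5. Three deterministic estimates are deferred to Section 6.

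Throughout, $k$ denotes a finite positive constant that may change from line to line. It depends only on $H$, $d$, $T$ and the exponent $q$ introduced below.

## 2. Scaling and renormalization

For an interval $J=[s,t]$ write $|J|=t-s$, $B(J)=B_t-B_s$ and $dJ=ds\,dt$. Let $\mathcal J$ be the set of subintervals of $[0,T]$, so that $I_\varepsilon=\int_{\mathcal J}p_\varepsilon(B(J))\,dJ$. We may take $B$ to be defined on the whole line, and we set $\mu(J,K)=\mathbb E[B^1(J)B^1(K)]$.

For real $q>0$, $A>0$ and $m^2\le A$, let

$$\Phi_q(A,m)=(A-m^2)^{-q/2}-A^{-q/2}=\frac q2\int_{A-m^2}^A y^{-q/2-1}\,dy\in[0,\infty].\tag{1}$$

This is nonincreasing in $A$ and nondecreasing in $|m|$.

Suppose that the pairs $(X^i,Y^i)$, $1\le i\le d$, are independent and centered Gaussian, with variances $\lambda,\lambda'$ and covariance $m$. Then $\mathbb E[p_\varepsilon(X)p_\eta(Y)]$ is the density at the origin of $(X+\sqrt\varepsilon N,\,Y+\sqrt\eta N')$, where $N,N'$ are further independent standard normal vectors. Hence

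$$\operatorname{Cov}(p_\varepsilon(X),p_\eta(Y))=(2\pi)^{-d}\,\Phi_d\big((\varepsilon+\lambda)(\eta+\lambda'),m\big).\tag{2}$$

In particular $\operatorname{Var}I_\varepsilon=V_1(\varepsilon)$, where for $\varepsilon\ge0$ and $0<\theta\le1$ we define

$$V_\theta(\varepsilon)=(2\pi)^{-d}\int_{\mathcal J^2}\Phi_d\big((\varepsilon+|J|^{2H})(\varepsilon+|K|^{2H}),\,\theta\mu(J,K)\big)\,dJ\,dK.$$

The values $\theta<1$ will be needed in Section 4.

We now separate the size of a pair of intervals from its shape. By symmetry we may integrate over $|K|<|J|$ and double the result. Write

$$J=s+v[0,1],\qquad K=s+v[x,x+u],\qquad z=(x,u)\in S:=\mathbb R\times(0,1).$$

Put $\mu(z)=\mu([0,1],[x,x+u])$, and let $L(z)\ge1$ be the diameter of $[0,1]\cup[x,x+u]$. Then $dJ\,dK=v^2\,ds\,dv\,dz$ and $\mu(J,K)=v^{2H}\mu(z)$. The set of $s$ for which $J,K\subset[0,T]$ has length $(T-vL(z))_+$. Therefore

$$V_\theta(\varepsilon)=\int_0^\infty v^{2-2Hd}\int_S(T-vL(z))_+\,F_\theta(\varepsilon v^{-2H},z)\,dz\,dv,\tag{3}$$

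where

$$F_\theta(a,z)=2(2\pi)^{-d}\,\Phi_d\big((a+1)(a+u^{2H}),\,\theta\mu(z)\big).$$

Set $G_\theta(a)=\int_SF_\theta(a,z)\,dz$. This is strictly positive, because $\mu(z)\to1$ as $z\to(0,1)$.

When $H<3/4$ we put

$$\beta=\min(1,\,2-2H)\in(1/2,1],$$

and we call a real number $q$ *admissible* if $0<q\le d$ and $Hq<1+\beta$. Thus $q=1$ is always admissible. If $Hd\le3/2$, so is $q=d$. If $Hd>3/2$, there is an admissible $q$ with $Hq>3/2$. Lemma 7 shows that

$$G_\theta(a)\le k\,a^{q-d}\quad(a>0,\ q\text{ admissible}),\qquad G_\theta(0)<\infty\quad\text{if }Hd\le3/2.\tag{4}$$

**PROOF OF THEOREM 1.** By (2) and monotone convergence, $\operatorname{Cov}(I_\varepsilon,I_\eta)$ increases to $V_1(0)$ as $\varepsilon,\eta\downarrow0$. So $I_\varepsilon-\mathbb EI_\varepsilon$ is Cauchy in $L^2$ if $V_1(0)<\infty$, and its norm tends to infinity otherwise.

Take $\varepsilon=0$ in (3). If $Hd\ge3/2$, the integral in $v$ diverges at the origin for every $z$ with $\mu(z)\neq0$, so $V_1(0)=\infty$. If $Hd<3/2$, then $H<3/4$, and (4) gives

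$$V_1(0)\le T\,G_1(0)\int_0^Tv^{2-2Hd}\,dv<\infty.$$

This proves the first assertion.

For (i)–(iii) it remains to examine

$$(2\pi)^{d/2}\,\mathbb EI_\varepsilon=T\int_0^T(\varepsilon+v^{2H})^{-d/2}dv-\int_0^Tv\,(\varepsilon+v^{2H})^{-d/2}dv.$$

The second integral has a finite limit, since $Hd<2$. So does the first if $Hd<1$. If $Hd>1$, the first integral equals

$$(2\pi)^{d/2}C_{H,d}\,\varepsilon^{1/(2H)-d/2}-\int_T^\infty(\varepsilon+v^{2H})^{-d/2}dv,$$

and the last term has a finite limit. If $Hd=1$, it equals $\int_0^{T\varepsilon^{-1/(2H)}}(1+w^{2H})^{-d/2}dw$. Here the integrand is $w^{-1}+O(w^{-1-2H})$ at infinity, so the integral minus $(2H)^{-1}\log(1/\varepsilon)$ has a finite limit. $\square$

## 3. Normal approximation via a Hessian bound

The quadratic Wasserstein metric between two laws on $\mathbb R$ is the infimum of $\|Y-Y'\|_2$ over their couplings. For $Y\in L^2$, let $\Delta(Y)$ be the distance in this metric from the law of $Y$ to the set of all normal laws, point masses included. By scaling and the triangle inequality,

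$$\Delta(aY+b)=|a|\Delta(Y),\qquad \Delta(Y)\le\Delta(Y')+\|Y-Y'\|_2.\tag{5}$$

Suppose that $Y_\varepsilon$ is centered, $\mathbb EY_\varepsilon^2\to\tau^2$ and $\Delta(Y_\varepsilon)\to0$. Then $Y_\varepsilon$ converges in law to $N(0,\tau^2)$. Indeed, it can be coupled with a normal variable at $L^2$ distance $o(1)$, whose mean and variance must then tend to $0$ and $\tau^2$.

We use the Gaussian Poincaré inequality in the following form. If $W$ is a standard Brownian motion in $\mathbb R^n$ and $\varphi:\mathbb R^n\to\mathbb R$ is $\kappa$-Lipschitz, then $\operatorname{Var}\varphi(W_t)\le\kappa^2t$.

**PROPOSITION 3.** *Let $f:\mathbb R^n\to\mathbb R$ be smooth and bounded, with bounded derivatives of all orders. Suppose that $\|\nabla^2f(y)\|_{\rm op}\le\kappa$ for all $y$. If $X$ is a standard normal vector in $\mathbb R^n$, then $\Delta(f(X))\le\kappa$.*

**PROOF.** Put $U_t(y)=\mathbb E\nabla f(y+W_{1-t})$. Like $\nabla f$, this map is $\kappa$-Lipschitz. Itô's formula, applied to $(t,y)\mapsto\mathbb Ef(y+W_{1-t})$, gives

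$$f(W_1)-\mathbb Ef(W_1)=\int_0^1U_t(W_t)\cdot dW_t=\int_0^1|U_t(W_t)|\,d\widetilde W_t.$$

Here $d\widetilde W_t=\nu_t\cdot dW_t$, where $\nu_t$ is the unit vector in the direction of $U_t(W_t)$, or a fixed unit vector when $U_t(W_t)=0$. The continuous martingale $\widetilde W$ has quadratic variation $t$, so it is a Brownian motion by Lévy's theorem.

The variable $N=\int_0^1\mathbb E|U_t(W_t)|\,d\widetilde W_t$ has a deterministic integrand and is therefore normal. By the Itô isometry and the Poincaré inequality,

$$\|f(W_1)-\mathbb Ef(W_1)-N\|_2^2=\int_0^1\operatorname{Var}|U_t(W_t)|\,dt\le\kappa^2.\qquad\square$$

## 4. Smoothing of the self-intersection local time

Fix $0<\theta<1$ and realize $B$ as $\sqrt\theta\,B'+\sqrt{1-\theta}\,B''$, where $B'$ and $B''$ are independent copies of $B$. Integrating out $B''$ gives

$$I_\varepsilon^\theta:=\mathbb E[I_\varepsilon\mid B']=\int_{\mathcal J}p_{b(J)}\big(\sqrt\theta\,B'(J)\big)\,dJ,\qquad b(J)=\varepsilon+(1-\theta)|J|^{2H}.$$

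Since $b(J)+\theta|J|^{2H}=\varepsilon+|J|^{2H}$, formula (2) shows that $\operatorname{Var}I_\varepsilon^\theta=V_\theta(\varepsilon)$. Conditional expectation is an orthogonal projection, so

$$\|I_\varepsilon-I_\varepsilon^\theta\|_2^2=V_1(\varepsilon)-V_\theta(\varepsilon).\tag{6}$$

To express $I^\theta_\varepsilon$ through independent Gaussian variables, we use the spectral representation. In $L^2(\mathbb R;\mathbb C)$ let

$$e_{[s,t]}(\xi)=c_H\,(e^{it\xi}-e^{is\xi})\,|\xi|^{-H-1/2},$$

with $c_H>0$ chosen so that $\|e_{[0,1]}\|=1$. A change of variable gives $\|e_J\|^2=|J|^{2H}$. The inner products $\langle e_J,e_K\rangle$ are real, because $e_J(-\xi)=\overline{e_J(\xi)}$. By polarization, $\langle e_J,e_K\rangle=\mu(J,K)$.

**LEMMA 4.** *If $H<3/4$ and $q$ is admissible, then*

$$\Delta(I_\varepsilon^\theta)\le k\,(1-\theta)^{-d/2-1}\,\varepsilon^{(q-d)/2}.$$

**PROOF.** Let $(g_j)$ be an orthonormal basis of the closed real span of $\{e_J:J\in\mathcal J\}$. For each coordinate, the map sending $e_J$ to that coordinate of $B'(J)$ extends to a linear isometry. Hence there are independent standard normal vectors $X_j$ in $\mathbb R^d$ such that $B'(J)=\sum_j\langle e_J,g_j\rangle X_j$ in $L^2$, for each $J\in\mathcal J$. Define, on $(\mathbb R^d)^n$,

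$$f_n(y_1,\dots,y_n)=\int_{\mathcal J}p_{b(J)}\Big(\sqrt\theta\sum_{j\le n}\langle e_J,g_j\rangle y_j\Big)\,dJ.$$

As $b(J)\ge\varepsilon$, the function $f_n$ and all its derivatives are bounded. By bounded convergence, $f_n(X_1,\dots,X_n)\to I^\theta_\varepsilon$ in $L^2$. In view of (5) and Proposition 3, it is enough to bound the Hessian of $f_n$ uniformly in $n$.

Let $h=(h_j^i)$ be a unit vector of $(\mathbb R^d)^n$, and put $g^i=\sum_{j\le n}h^i_jg_j$. Then $\sum_{i=1}^d\|g^i\|^2=1$. We have $\|\nabla^2p_b\|_{\rm op}\le kb^{-d/2-1}$ everywhere, and $b(J)\ge(1-\theta)(\varepsilon+|J|^{2H})$. Integrating first over the intervals of a given length $v$, by means of Lemma 5(i), we find

$$\begin{aligned}|\partial_h^2f_n|&\le k\int_{\mathcal J}b(J)^{-d/2-1}\sum_{i=1}^d\langle e_J,g^i\rangle^2\,dJ\\ &\le k(1-\theta)^{-d/2-1}\int_0^T(\varepsilon+v^{2H})^{-d/2-1}\,v^{2H+\beta}\,dv\\ &\le k(1-\theta)^{-d/2-1}\,\varepsilon^{(q-d)/2}\int_0^Tv^{\beta-Hq}\,dv.\end{aligned}$$

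The last step uses $(\varepsilon+v^{2H})^{d/2+1}\ge\varepsilon^{(d-q)/2}v^{Hq+2H}$. The remaining integral is finite because $Hq<1+\beta$. $\square$

## 5. Proof of Theorem 2

We first show that, for each $0<\theta\le1$,

$$\lim_{\varepsilon\downarrow0}r(\varepsilon)^2\,V_\theta(\varepsilon)=T\sigma_\theta^2\in(0,\infty),\tag{7}$$

where

$$\sigma_\theta^2=\begin{cases}\displaystyle\int_0^\infty w^{2-2Hd}\,G_\theta(w^{-2H})\,dw,&Hd>3/2,\\[2mm] G_\theta(0)/(2H),&Hd=3/2.\end{cases}\tag{8}$$

By (4), for every admissible $q$,

$$w^{2-2Hd}\,G_\theta(w^{-2H})\le k\,w^{2-2Hq}.\tag{9}$$

The choice $q=1$ shows that the left-hand side is integrable on $(0,1)$.

**CASE $Hd>3/2$.** An admissible $q$ with $Hq>3/2$ makes (9) integrable on $(1,\infty)$ as well, so $\sigma_\theta^2<\infty$. The substitution $v=\varepsilon^{1/(2H)}w$ turns (3) into

$$r(\varepsilon)^2V_\theta(\varepsilon)=\int_0^\infty w^{2-2Hd}\int_S\big(T-\varepsilon^{1/(2H)}wL(z)\big)_+F_\theta(w^{-2H},z)\,dz\,dw.$$

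Monotone convergence gives (7).

**CASE $Hd=3/2$.** Now $v^{2-2Hd}=1/v$, and $G_\theta(0)<\infty$ by (4). Let $\varepsilon<1$. In (3), the range $v<\varepsilon^{1/(2H)}$ contributes $O(1)$, by the same substitution and (9). The range $v>1$ contributes at most $TG_\theta(0)\log^+T$. With $v=\varepsilon^{y/(2H)}$, the remaining range contributes

$$\frac{\log(1/\varepsilon)}{2H}\int_0^1\int_S\big(T-\varepsilon^{y/(2H)}L(z)\big)_+F_\theta(\varepsilon^{1-y},z)\,dz\,dy.$$

As $\varepsilon\downarrow0$, the double integral increases to $TG_\theta(0)$. This gives (7).

**CONCLUSION IN BOTH CASES.** Let $Z_\varepsilon=r(\varepsilon)(I_\varepsilon-\mathbb EI_\varepsilon)$. By (5), (6) and Lemma 4, for $\theta<1$ and admissible $q$,

$$\Delta(Z_\varepsilon)\le k(1-\theta)^{-d/2-1}\,r(\varepsilon)\,\varepsilon^{(q-d)/2}+r(\varepsilon)\big(V_1(\varepsilon)-V_\theta(\varepsilon)\big)^{1/2}.$$

If $Hd=3/2$, take $q=d$. If $Hd>3/2$, take an admissible $q$ with $Hq>3/2$. Then $r(\varepsilon)\varepsilon^{(q-d)/2}$ equals $(\log(1/\varepsilon))^{-1/2}$ or $\varepsilon^{q/2-3/(4H)}$, respectively, and tends to zero. Hence (7) yields

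$$\limsup_{\varepsilon\downarrow0}\Delta(Z_\varepsilon)^2\le T(\sigma_1^2-\sigma_\theta^2).$$

By monotone convergence, $\sigma_\theta^2\uparrow\sigma_1^2$ as $\theta\uparrow1$. Thus $\Delta(Z_\varepsilon)\to0$. Since $Z_\varepsilon$ is centered and $\mathbb EZ_\varepsilon^2\to T\sigma_1^2$, Theorem 2 holds with $\sigma^2=\sigma_1^2$. $\square$

**REMARK 1.** For $H=1/2$ and $d=3$, $\mu(z)$ is the length of $[0,1]\cap[x,x+u]$. Nested and partially overlapping intervals contribute to $\int_S\Phi_3(u,\mu(z))\,dz$ the amounts

$$\int_0^1\frac{(1-u)^{-1/2}-(1-u)}{u^{3/2}}\,du=4\qquad\text{and}\qquad2\int_0^1\frac{(1-u)^{-1/2}-1}{u^{1/2}}\,du=2\pi-4.$$

So (8) gives $\sigma^2=1/(2\pi^2)$, in agreement with Remark 4 of Hu and Nualart (2005).

## 6. Technical lemmas

In this section $H<3/4$. We use only the definitions of the preceding sections and the identity $\langle e_J,e_K\rangle=\mu(J,K)$.

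**LEMMA 5.** (i) *For $g\in L^2(\mathbb R;\mathbb C)$ and $0<v\le T$,*

$$\int_0^T|\langle e_{[s,s+v]},g\rangle|^2\,ds\le k\,v^{2H+\beta}\,\|g\|^2.$$

(ii) *For $0<u<1$, we have $\int_{\mathbb R}\mu(x,u)^2\,dx\le k\,u^{2H+\beta}$.*

**PROOF.** Since $0<2H+\beta\le2$, we have $|e^{iy}-1|^2\le4|y|^{2H+\beta}$ for real $y$. Also $e_{[s,s+v]}(\xi)=e^{is\xi}e_{[0,v]}(\xi)$. Plancherel's identity therefore gives, for all $v>0$,

$$\int_{\mathbb R}|\langle e_{[s,s+v]},g\rangle|^2ds=2\pi\int_{\mathbb R}|e_{[0,v]}|^2|g|^2\,d\xi\le k\,v^{2H+\beta}\int_{\mathbb R}|\xi|^{\beta-1}|g(\xi)|^2\,d\xi.\tag{10}$$

For (ii), take $g=e_{[0,1]}$. The last integrand is at most $|g|^2$ for $|\xi|>1$, and at most $k|\xi|^{\beta-2H}$ for $|\xi|\le1$. It is integrable because $\beta-2H>1/2-3/2=-1$.

For (i), apply (10) to $g\mathbf 1_{\{|\xi|>1\}}$. For the rest of $g$, the Cauchy–Schwarz inequality gives, for every $s$,

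$$|\langle e_{[s,s+v]},g\mathbf 1_{\{|\xi|\le1\}}\rangle|^2\le k\,v^2\|g\|^2\int_{-1}^1|\xi|^{1-2H}d\xi\le k\,v^{2H+\beta}\|g\|^2.\qquad\square$$

For $z=(x,u)\in S$, let $\gamma=u^{-H}\mu(z)$ be the correlation of the two increments, and let

$$\rho=\min\{1/4,\ \max(|x|,\,|x+u-1|)\}>0.$$

**LEMMA 6.** *On $S$ we have $\rho^{2H}\le k(1-\gamma^2)$.*

**PROOF.** Some $t_0\in\{0,1\}$ is at distance at least $\rho$ from both $x$ and $x+u$. Otherwise, as $\rho\le1/4$, we would have $|x|<\rho$ and $|x+u-1|<\rho$, contrary to the definition of $\rho$.

Fix a smooth $\phi$ supported in $(-1,1)$ with $\phi(0)=1$, and write $\phi(t)=\int e^{it\xi}\psi(\xi)\,d\xi$ with $\psi$ a Schwartz function. The function

$$\phi\Big(\frac{t-t_0}\rho\Big)=\int_{\mathbb R} e^{it\xi}\,e^{-it_0\xi}\rho\,\psi(\rho\xi)\,d\xi$$

equals $1$ at $t_0$ and vanishes at $1-t_0$, $x$ and $x+u$. Put $g=e_{[0,1]}-\gamma u^{-H}e_{[x,x+u]}$, so that $\|g\|^2=1-\gamma^2$. Then

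$$\int_{\mathbb R} g(\xi)\,|\xi|^{H+1/2}e^{-it_0\xi}\rho\,\psi(\rho\xi)\,d\xi=\pm c_H.$$

By the Cauchy–Schwarz inequality, $c_H^2\le(1-\gamma^2)\,\rho^{-2H}\int|\xi|^{2H+1}|\psi(\xi)|^2d\xi$. $\square$

**LEMMA 7.** *For every admissible $q$,*

$$\int_S\Phi_q(u^{2H},\mu(z))\,dz<\infty.\tag{11}$$

*Consequently, the bounds (4) hold for $0<\theta\le1$.*

**PROOF.** We have $1-(1-y)^{q/2}\le ky$ on $[0,1]$. Together with Lemma 6, this gives

$$\Phi_q(u^{2H},\mu(z))=u^{-Hq}\,\frac{1-(1-\gamma^2)^{q/2}}{(1-\gamma^2)^{q/2}}\le k\,u^{-Hq}\,\gamma^2\,\rho^{-Hq}.$$

By Lemma 5(ii), the integral over $\{\rho=1/4\}$ is at most $k\int_0^1u^{\beta-Hq}du<\infty$. On $\{\rho<1/4\}$ we have $u>1/2$, so the integrand is at most $k\max(|x|,|x+u-1|)^{-Hq}$. This point singularity is locally integrable in the plane, since $Hq<1+\beta\le2$. Thus (11) holds.

If $Hd\le3/2$, then (11) with $q=d$ gives $G_\theta(0)<\infty$. For $a>0$, put $A=(a+1)(a+u^{2H})$. Since $\mu(z)^2\le u^{2H}$, we have $A-\theta^2\mu(z)^2\ge a^2$. The integral formula in (1) and the monotonicity of $\Phi_q$ now give

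$$\Phi_d(A,\theta\mu(z))\le\frac dq\,a^{q-d}\,\Phi_q(A,\theta\mu(z))\le\frac dq\,a^{q-d}\,\Phi_q(u^{2H},\mu(z)).$$

Integrating over $S$ yields $G_\theta(a)\le ka^{q-d}$. $\square$
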